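\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\E}{\mathbf{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbf{Pr}}
\newcommand{\mathsc}[1]{{\normalfont\textsc{#1}}}
\newcommand{\opt}{\mathsc{Opt}}
\newcommand{\wel}{\mathsc{Wel}}
\newcommand{\gain}{\mathsc{Gain}}
\newcommand{\loss}{\mathsc{Loss}}
\newcommand{\deficit}{\mathsc{Deficit}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Xb}{\bar{X}}
\newcommand{\xb}{\bar{x}}

\begin{document}

\title{The Efficiency of First-Price Position Auctions\\ with Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
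\maketitle

\begin{abstract}
We study the price of anarchy of the generalized first-price auction, in which bidders with independent private values are assigned to positions in the order of their bids, and pay their bids per click. With one position, Jin and Lu showed that every Bayes--Nash equilibrium attains a $1-1/e^2 \approx 0.865$ fraction of the optimal welfare. With arbitrary click-through rates, the best known guarantee has been the smoothness bound of $1-1/e \approx 0.632$, due to Hartline, Hoy, and Taggart.

We show that the smoothness bound is not tight. For any click-through rates, any number of bidders, and any independent value distributions, every equilibrium attains at least a $0.78$ fraction of the optimal welfare. The main obstacle is that a comparison underlying the single-item analysis fails with several positions: a bidder can outbid a hypothetical entrant whose value is higher. We show that every such inversion is offset at higher bids, and we construct prices under which the offsetting surplus pays for the inversion. The exact price of anarchy remains open, and lies between $0.78$ and $1-1/e^2$.
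\end{abstract}

\section{Introduction}

Consider a search engine with several advertising positions to fill, where the $i^{\text{th}}$ position receives $\alpha_i$ clicks and $\alpha_1 \ge \alpha_2 \ge \cdots$. Each advertiser has a private value per click, and social welfare is maximized by ranking the advertisers by value. The \emph{generalized first-price} (GFP) auction ranks them by bid, and charges each advertiser her bid for every click she receives. This was the original format of sponsored search~\citep{EOS07}. It is also equivalent to a pay-as-bid auction for unit-demand buyers when the supply is uncertain, with $\alpha_i$ being the probability that at least $i$ units are available.

When values are drawn from different distributions, bidders shade their bids by different amounts, and the ranking by bids need not be the ranking by values. Equilibria are then rarely available in closed form. We therefore measure efficiency by the \emph{price of anarchy}: the worst-case ratio of the expected welfare of a Bayes--Nash equilibrium to the expected optimal welfare.

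\paragraph{The Smoothness Bound.} For a single item, \citet{ST13} proved a guarantee of $1-1/e$, and \citet*{HHT14} extended it to the GFP auction. This constant is tight for a single item with correlated values~\citep{S14}, so any improvement has to use independence. \citet*{HTW18} gave the first such improvement for a single item, to $0.743$, and \citet{JL23} then found the tight constant $1-1/e^2$.

Both improvements are specific to one item, where the probability of winning is the product of the other bidders' bid distributions. To our knowledge, $1-1/e$ has remained the best guarantee for position auctions with arbitrary weights. This leads to the following question:
\begin{quote}
\it Is $1-1/e$ the price of anarchy of the generalized first-price auction, or does independence guarantee more welfare for every choice of position weights?
\end{quote}

\subsection{Our Results}

Let $\wel$ denote the expected welfare of an equilibrium, and let $\opt$ denote the expected optimal welfare. Our main result answers the question above.

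\begin{theorem}[Proved in Section~\ref{sec:main}]
\label{thm:main}
For any position weights $\alpha_1 \ge \cdots \ge \alpha_n \ge 0$ and any independent value distributions with finite means, every Bayes--Nash equilibrium of the GFP auction satisfies
\[
\wel \ge 0.78 \cdot \opt.
\]
\end{theorem}

The theorem allows atoms in the distributions, mixed strategies, overbidding, and any tie-breaking rule. Since a single item is the special case $\alpha = (1,0,\ldots,0)$, the instances of \citet{JL23} show that the constant cannot exceed $1-1/e^2$. The range for the price of anarchy thus narrows from $[0.632, 0.865]$ to $[0.78, 0.865]$. We do not determine its exact value.

If the supply $S$ is random, setting $\alpha_i = \Pr[S \ge i]$ preserves every bidder's expected utility, as well as $\wel$ and $\opt$. This gives the following.

\begin{corollary}
\label{cor:supply}
Suppose identical units are sold by a pay-as-bid auction to unit-demand bidders with independent values of finite mean, and the number of units is drawn after bidding from an arbitrary distribution. Then every Bayes--Nash equilibrium satisfies $\wel \ge 0.78 \cdot \opt$.
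\end{corollary}

\subsection{Intuition and Techniques}
\label{sec:tech}

Imagine an \emph{outsider} who bids against the equilibrium strategies of all $n$ bidders, and let $\pi$ be the value for which a given bid $b$ is optimal for her. With one item, every real bidder who bids $b$ has value $v \ge \pi$. Therefore $\pi$ is a lower bound on the value of the winner, and it is enough to control the losers whose values exceed $\pi$. This is how the recent short proof of the $1-1/e^2$ bound by \citet*{CJLT26} proceeds.

With general weights, the inequality $v \ge \pi$ is false, as we show in Section~\ref{sec:example}. A bidder may be competing for a top position that the outsider has little chance of reaching, while the outsider is content with a cheap lower position. The bidder then bids more aggressively than the outsider, and can win with a value far below $\pi$.

We handle these inversions by tracking the ratio $Q$ of the outsider's allocation to the bidder's allocation, after ironing both. As the bid increases, $Q$ falls when $v < \pi$ and rises when $v > \pi$. Further, $Q$ never exceeds $1$, and it equals $1$ at the highest bid. Every fall is therefore followed by an equal rise, during which the same bidder wins with values above $\pi$.

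To turn this into a welfare bound, we attach a \emph{price} $P$ to each bid. The price is used only in the analysis, and it lets us split $\wel - 0.78 \cdot \opt$ into one term per bidder. We set $P$ below $\pi$, so that a rise in $Q$ generates surplus even when $v$ is barely above $\pi$. One part of this surplus pays for the types that win with a value below the price. The remainder pays for the types that lose with a value well above it, via a potential function of the bid-to-value ratio. The argument never uses the shape of the sequence $\alpha$ beyond its monotonicity.

\subsection{Related Work}

The position auction model is due to \citet*{EOS07} and \citet{V07}. \citet{CH13} study uniqueness of equilibria of such auctions with symmetric bidders, and \citet*{DFP13} study first-price position auctions with more expressive bids. \citet{C15} bound the inefficiency of the generalized second-price auction. We refer to~\citep*{RST17} for a survey of the price of anarchy in auctions. Recently, \citet*{HSV26} analyzed first-price auctions with a large supply, under a lower bound on the value densities. Theorem~\ref{thm:main} needs neither assumption.

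The work closest to ours is that of \citet{JL23} and \citet{CJLT26} on a single item. Our $\pi$ is an ironed analogue of the surrogate bid-to-value mapping in those papers. \citet{CJLT26} bound the loss of a high-value type by a potential function together with the AM--GM inequality, and our Lemma~\ref{lem:loss} is an argument of the same kind with a different potential. The bound on the optimum by a threshold plus the excesses above it is standard in prophet inequalities~\citep{SC84}, and our envelopes are a form of ironing~\citep{M81}. The main new ingredient is the treatment of bids at which $v < \pi$, which do not occur with one item. Our proof does not rely on any result from these papers.

\section{Preliminaries}
\label{sec:prelim}

There are $n$ bidders with independent values $v_1, \ldots, v_n \ge 0$ of finite mean, and position weights $\alpha_1 \ge \cdots \ge \alpha_n \ge 0$. We assume $\alpha_1 > 0$ and set $\alpha_{n+1} = 0$. Bidder $j$ submits a bid $b_j \ge 0$, which depends on $v_j$ and on her private randomness. The bidders are ranked by bid, with ties broken by an arbitrary, possibly randomized, rule. If bidder $j$ has rank $i$, she contributes $\alpha_i v_j$ to the welfare and her utility is $\alpha_i (v_j - b_j)$. In a Bayes--Nash equilibrium, each bid almost surely maximizes the bidder's expected utility given her value. We fix an equilibrium throughout.

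The benchmark is $\opt = \E[\sum_i \alpha_i v_{(i)}]$, where $v_{(i)}$ is the $i^{\text{th}}$ largest value. We write $z^+ = \max(z,0)$. Inequalities between differentials are inequalities between the corresponding Stieltjes measures.

\subsection{Levels and Allocation Curves}

We first remove ties, by refining each bid to a continuously distributed \emph{level}.

\begin{lemma}
\label{lem:levels}
There exist $T < \infty$, a non-decreasing Lipschitz function $b : [0,T] \to \mathbb{R}_{\ge 0}$, and random levels $r_1, \ldots, r_n \in [0,T]$ with $b(r_j) = b_j$, such that:
\begin{enumerate}
\item The pairs $(v_j, r_j)$ are independent, and each $r_j$ has a bounded density.
\item Ranking the bidders by level gives expected welfare $\wel$.
\item Let $N_{-j}(t)$ be the number of bidders $i \neq j$ with $r_i > t$, and let $X_j(t) = \E[\alpha_{N_{-j}(t)+1}]$. Almost surely, $r_j$ maximizes $(v_j - b(t)) X_j(t)$ over $t \in [0,T]$.
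\end{enumerate}
\end{lemma}

\begin{proof}
Draw independent uniform variables $\xi_j \in [0,1]$, and order the triples $(b_j, v_j, \xi_j)$ lexicographically. Let $H$ be the average of the laws of these $n$ triples, and let $G$ be the average of the distribution functions of the bids. Set
\[
r_j = b_j + H\big(\{\text{triples below } (b_j,v_j,\xi_j)\}\big) \qquad \text{and} \qquad b(t) = \min\{\beta \ge 0 : \beta + G(\beta) \ge t\}.
\]
Both $b(t)$ and $t - b(t)$ are non-decreasing and $1$-Lipschitz, and $b(r_j) = b_j$. Since $H$ is atomless, the $H$-rank of a triple drawn from $H$ is uniform on $[0,1]$. Hence $r_j - b(r_j)$ has density at most $n$, and so does $r_j$. Almost surely, the levels are ordered in the same way as the triples.

Let $U_j(v)$ be the equilibrium utility of bidder $j$ with value $v$. It is non-negative, since she can bid zero. Bidding slightly above $b(t)$ earns her at least $X_j(t)$ expected clicks, so $U_j(v) \ge (v - b(t)) X_j(t)$ for every $t$. On the other hand, ranking by level resolves ties in favor of higher values. This leaves the total payment unchanged and does not decrease the welfare, so it does not decrease the total utility. Therefore $U_j(v_j) = (v_j - b(r_j)) X_j(r_j)$ almost surely, and the expected welfare is unchanged.

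It remains to show that the levels are bounded. Suppose not. For $i \ge 1$, choose $\tau_i$ so that the expected number of bidders above level $\tau_i$ is $2^{-i}$. Then $b(\tau_i) \to \infty$, and $X_j(\tau_i) \ge \alpha_1 (1 - 2^{-i})$. A bidder with $r_j \ge \tau_{i+1}$ weakly prefers $r_j$ to $\tau_i$, which gives
\[
v_j \cdot \alpha_1 2^{-i} \ge v_j \big(X_j(r_j) - X_j(\tau_i)\big) \ge \big(b(\tau_{i+1}) - b(\tau_i)\big) \cdot \frac{\alpha_1}{2}.
\]
The expected number of levels in $[\tau_{i+1}, \tau_{i+2})$ is $2^{-i-2}$. Thus $\sum_j \E[v_j] \ge \frac18 \sum_i (b(\tau_{i+1}) - b(\tau_i)) = \infty$, a contradiction.
\end{proof}

From now on we focus on one bidder $j$ and drop her index. We define
\[
q(t) = \Pr[r_j \le t], \qquad X(t) = \E[\alpha_{N_{-j}(t)+1}], \qquad B(t) = \E[\alpha_{N_{-j}(t)+2}].
\]
If $N(t)$ counts all bidders above level $t$, the allocation of the \emph{outsider} at that level is
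\begin{equation}
\label{eq:outsider}
x(t) = \E[\alpha_{N(t)+1}] = q(t) X(t) + (1-q(t)) B(t).
\end{equation}
These four functions are non-decreasing and Lipschitz, and they satisfy $0 \le B \le x \le X \le \alpha_1$. The function $x$ does not depend on $j$, and it has $x(0) = 0$ and $x(T) = \alpha_1$.

\subsection{Inverse Bids and Envelopes}

Let $t_0$ be the last level with $x(t_0) = 0$, and let $b_0 = b(t_0)$. Let $t_1$ be the last level with $b(t_1) = b_0$, and let $t_2$ be the first level with $x(t_2) = \alpha_1$. The analysis takes place on the open interval $I = (t_1, t_2)$, which may be empty.

For $w \ge b_0$, the best utilities of the bidder and the outsider are
\[
u(w) = \max_{t \in [t_0,T]} (w - b(t)) X(t) \qquad \text{and} \qquad u_0(w) = \max_{t \in [t_0,T]} (w - b(t)) x(t).
\]
Both are non-decreasing, and $0 < u_0(w) \le u(w)$ for $w > b_0$. We call a level \emph{optimal for $w$} if it attains the maximum defining $u(w)$.

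\begin{definition}
For $t \in I$, the \emph{inverse bid} $v(t)$ is the smallest $w \ge b_0$ that has an optimal level in $[t,T]$. The outsider's inverse bid $\pi(t)$ is defined in the same way from $u_0$. The \emph{envelopes} are
\[
\Xb(t) = \frac{u(v(t))}{v(t) - b(t)} \qquad \text{and} \qquad \xb(t) = \frac{u_0(\pi(t))}{\pi(t) - b(t)}.
\]
\end{definition}

\begin{lemma}
\label{lem:env}
These quantities are well defined on $I$, and have the following properties. The first three also hold for the outsider, with $(x, \xb, \pi)$ in place of $(X, \Xb, v)$.
\begin{enumerate}
\item The function $v$ is non-decreasing and $v > b$. The value $v(t)$ has optimal levels $t^- \le t \le t^+$.
\item We have $X \le \Xb \le \alpha_1$, and $\Xb - X$ tends to $0$ at both ends of $I$. Further, $\Xb$ is locally Lipschitz, with $d \ln \Xb = \frac{db}{v-b}$.
\item In the open set $\{X < \Xb\}$, no level is optimal for any value, and $v$ is locally constant.
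\item Suppose $r$ is optimal for $m$. Then $m \ge v(t)$ if $r \ge t$, and $m \le v(t)$ if $b(r) < b(t)$.
\item $q \Xb \le \xb \le \Xb$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the usual single-crossing property. Suppose $w < w'$ have optimal levels $t$ and $t'$ respectively, with $t > t'$. Adding the two optimality conditions gives $X(t) = X(t')$, and then the two levels give the same utility to every value.

\emph{Part 1.} Fix $t \in I$. If $X(t) < \alpha_1$, a large enough value prefers $T$ to all levels up to $t$. The same applies to the outsider, since $x(t) < \alpha_1$. If $X(t) = \alpha_1$, then $q(t) < 1$ by Eq.~(\ref{eq:outsider}), so some level above $t$ is optimal for some value by Lemma~\ref{lem:levels}. The set defining $v(t)$ is therefore non-empty. It is closed by continuity, it shrinks as $t$ grows, and it does not contain $b_0$. Since $u(v(t)) > 0$, we get $v(t) > b(t^+) \ge b(t)$. Smaller values have all their optimal levels below $t$, and taking a limit gives $t^-$.

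In the rest of the proof, we choose $t^-$ and $t^+$ as close to $t$ as possible. By single crossing, no level in $(t^-, t^+)$ is optimal for any value. In particular, $q(t^-) = q(t) = q(t^+)$.

\emph{Part 2.} Given $w > b(t)$, let $t^* = t^+$ if $w \ge v(t)$, and let $t^* = t^-$ otherwise. Then
\begin{equation}
\label{eq:chord}
(w - b(t^*)) X(t^*) = u(v(t)) \cdot \frac{w - b(t^*)}{v(t) - b(t^*)} \ge u(v(t)) \cdot \frac{w - b(t)}{v(t) - b(t)} = (w - b(t)) \Xb(t).
\end{equation}
Therefore,
\begin{equation}
\label{eq:min}
\Xb(t) = \min_{w > b(t)} \frac{u(w)}{w - b(t)}.
\end{equation}
This shows $\Xb \ge X$, and letting $w \to \infty$ shows $\Xb \le \alpha_1$. As $t \uparrow t_2$, both $X$ and $\Xb$ tend to $\alpha_1$. As $t \downarrow t_1$, the limit of $\Xb$ is at most $\frac{u(w)}{w - b_0} \le \max\{X(t') : b(t') \le w\}$ for every $w > b_0$, and this bound tends to $X(t_1)$ as $w \downarrow b_0$. Finally, for nearby levels $t < t'$, Eq.~(\ref{eq:min}) gives
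\[
\frac{v(t') - b(t)}{v(t') - b(t')} \le \frac{\Xb(t')}{\Xb(t)} \le \frac{v(t) - b(t)}{v(t) - b(t')}.
\]
Since $v - b \ge u(v)/\alpha_1$ is locally bounded away from zero, $\Xb$ is locally Lipschitz with the stated derivative.

\emph{Part 3.} If $X(t) < \Xb(t)$, then $t$ is not optimal for $v(t)$, so $t^- < t < t^+$. No level in $(t^-,t^+)$ is optimal for any value, and hence $v$ is constant there.

\emph{Part 4.} The first claim is the definition of $v(t)$. For the second, suppose $m > v(t)$. Since $r < t^+$, single crossing gives $X(r) = X(t^+) > 0$ and $b(r) = b(t^+) \ge b(t)$, a contradiction.

\emph{Part 5.} Since $u_0 \le u$, Eq.~(\ref{eq:min}) gives $\xb \le \Xb$. By Eq.~(\ref{eq:outsider}) and Eq.~(\ref{eq:chord}), every $w > b(t)$ has $u_0(w) \ge (w - b(t^*)) \, q(t) X(t^*) \ge (w - b(t)) \, q(t) \Xb(t)$. Taking $w = \pi(t)$ gives $\xb \ge q \Xb$.
\end{proof}

\section{An Instance with Inverted Bids}
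\label{sec:example}

For a single item, every bidder's bid-to-value mapping is at least that of the outsider~\citep[Proposition~3]{CJLT26}. The next example shows that with three positions, the ratio $v/\pi$ can be arbitrarily small.

\begin{example}
Let $\alpha = (2,1,1)$. Bidders $1$ and $2$ have values uniform on $[0,1]$, and bid $\sigma(z) = \frac{z^2}{2(1+z)}$ when their value is $z$. Bidder $3$ has value $\frac25$ and bids $0$.

If bidder $1$ or $2$ has value $w$ and bids $\sigma(z)$, she receives $1+z$ clicks. Her utility is $w(1+z) - \frac{z^2}{2}$, which is maximized at $z = w$. If bidder $3$ bids $\sigma(z)$, she receives $1+z^2$ clicks, and her utility is
\[
\left(\frac25 - \sigma(z)\right)(1+z^2) = \frac25 - \frac{z^2 (5z^2 - 4z + 1)}{10(1+z)} \le \frac25.
\]
Bids above $\sigma(1)$ help no one, so this is an equilibrium. At positive bids, the outsider has the same allocation as bidder $3$, and thus $\pi \ge \frac25$ there. However, bidders $1$ and $2$ make positive bids with values arbitrarily close to $0$.
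\end{example}

Therefore, we cannot credit a winner with the value $\pi$. The next section accounts for the shortfall.

\section{Approximating Optimal Welfare: Arbitrary Weights}
\label{sec:main}

We now prove Theorem~\ref{thm:main}. We use the constants
\[
\rho = 0.78, \qquad \lambda = 1 - \rho = 0.22, \qquad c = \frac{7}{22}, \qquad \kappa = \frac95.
\]

\subsection{Prices and the Reduction to One Bidder}

For levels in $I$, let $\mu = \pi - b$ be the outsider's margin. We define the \emph{price} $P$ and the \emph{credit rate} $C$ by
\begin{equation}
\label{eq:price}
P = b + (1-c) \min(\mu, \kappa b) \qquad \text{and} \qquad C = c \cdot \min(\mu, \kappa b).
\end{equation}
Let $P^{\circ} = \pi - c\mu = (1-c)\pi + cb$ denote the price without the cap $\kappa b$. Then $P$ is the minimum of $P^{\circ}$ and a fixed multiple of $b$, so it is bounded and non-decreasing. We set $P = b_0$ on $[0,t_1]$, and extend $P$ to the remaining levels by its supremum. Note that $P$ is the same for all bidders.

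A \emph{type} of our bidder is a pair $(m,r)$ consisting of her value and her level. For such a type, let $M_r(t) = B(t)$ for $t < r$ and $M_r(t) = X(t)$ for $t \ge r$. Her \emph{balance} is
\begin{equation}
\label{eq:balance}
\Gamma(m,r) = \int_{[0,r]} \min(m - P, \lambda m) \, dM_r - \int_r^T (\rho m - P)^+ \, dX.
\end{equation}
We write $\Gamma_j$ for the balance of bidder $j$ at her realized type.

\begin{lemma}
\label{lem:reduction}
$\wel - \rho \cdot \opt \ge \sum_j \E[\Gamma_j]$.
\end{lemma}

\begin{proof}
Let $T_k$ be the $k^{\text{th}}$ highest level. For every realization and every $k \le n$, we have
\[
\rho \sum_{i \le k} v_{(i)} \le k P(T_k) + \sum_j (\rho v_j - P(T_k))^+.
\]
Exactly $k$ bidders have $r_j \ge T_k$, so that
\[
\sum_{j : r_j \ge T_k} v_j - \rho \sum_{i \le k} v_{(i)} \ge \sum_j \Big( (v_j - P(T_k)) \cdot \ind(T_k \le r_j) - (\rho v_j - P(T_k))^+ \Big).
\]
Multiply by $\alpha_k - \alpha_{k+1}$, sum over $k$, and take expectations. The left side becomes $\wel - \rho \cdot \opt$. For the right side, note that $T_k \le t$ if and only if $N(t) \le k-1$. By independence,
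\[
\sum_k (\alpha_k - \alpha_{k+1}) \Pr[T_k \le t \mid v_j = m,\ r_j = r] = M_r(t).
\]
Since $(m - P) - (\rho m - P)^+ = \min(m - P, \lambda m)$, the term of bidder $j$ is $\E[\Gamma_j]$.
\end{proof}

It therefore suffices to prove the following statement about a single bidder.

\begin{theorem}
\label{thm:single}
Every bidder has $\E[\Gamma] \ge 0$.
\end{theorem}

Individual types can have a negative balance, so the proof transfers surplus between types. These transfers are governed by the ratio $Q = \xb / \Xb$. By Lemma~\ref{lem:env}, we have $Q \le 1$, and $Q \to 1$ at the upper end of $I$. Moreover, $d \ln Q = dR - dF$, where
\begin{equation}
\label{eq:risefall}
dR = \left(\frac{1}{\mu} - \frac{1}{v-b}\right)^{\!+} db \qquad \text{and} \qquad dF = \left(\frac{1}{v-b} - \frac{1}{\mu}\right)^{\!+} db
\end{equation}
measure the \emph{rise} and the \emph{fall} of $\ln Q$. The rise is carried by $\{v > \pi\}$, and the fall by $\{v < \pi\}$.

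\subsection{The Potential Function}

A type with value $m$ and bid $b \le m$ will make up to $L(m,b) = m \cdot f(b/m)$ per click available to the other types, where $L(0,0) = 0$ and
\[
f(\beta) = \begin{cases}
\beta - 1.1\beta^2 - 0.4\beta^3 & \text{if } 0 \le \beta \le \frac14, \\
0.22 - 0.72 \left(\frac12 - \beta\right)^2 & \text{if } \frac14 \le \beta \le \frac12, \\
0.22 & \text{if } \frac12 \le \beta \le 1.
\end{cases}
\]
At $\beta = \frac14$, both pieces equal $0.175$, and the slope drops from $0.375$ to $0.36$. Thus $f$ is concave and non-decreasing, with $f(0) = 0$. It follows that $L$ is non-decreasing in both arguments, and that $0 \le L(m,b) \le \min(b, \lambda m)$. We write $f'$ for the right derivative.

\begin{lemma}
\label{lem:f}
Let $0 \le \beta < 1$ and $y_0 = \min(\kappa\beta, 1-\beta)$. Then:
\begin{enumerate}
\item $f(\beta) \ge c y_0$.
\item $f(\beta) + (1-\beta) f'(\beta) \ge 1 - \beta - (1-c) y_0$.
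\item $f(\beta) \ge y \, (1 + c - f'(\beta)) - \frac{y^2}{1-\beta}$ for all $y \in [0, y_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part 1.} The quantity $c y_0$ is linear up to $\beta = \frac{5}{14}$ and decreasing afterwards. At that point it equals $\frac{9}{44} < 0.2046$, while $f(\frac{5}{14}) = 0.22 - \frac{0.72}{49} > 0.2053$. The claim follows since $f$ is concave and non-decreasing.

\emph{Part 2.} For $\beta \ge \frac{5}{14}$, the right side is $c y_0$ and Part 1 applies. For smaller $\beta$, the right side is $1 - \frac{49}{22}\beta \le 1 - 2.22\beta$. If $\beta < \frac14$, the left side minus $1 - 2.22\beta$ equals $\beta(0.02 - 0.1\beta + 0.8\beta^2) \ge 0$. If $\frac14 \le \beta < \frac{5}{14}$, let $z = \frac12 - \beta$. The same difference is then $0.33 - 1.5z + 0.72z^2$, which is decreasing on $[0,\frac14]$ and vanishes at $z = \frac14$.

\emph{Part 3.} We have $0 \le 1 + c - f' \le 1.32 - f'$, and $1.32 - f' \le 0.32 + 2.5\beta$ for $\beta < \frac14$. If $\beta \le \frac{1}{16}$, the right side is therefore at most $1.8\beta \, (0.32 + 2.5\beta) \le 0.86\beta \le f(\beta)$. For larger $\beta$, we maximize over all real $y$. It then suffices to show that $\Delta = 4f - (1-\beta)(1.32 - f')^2$ is non-negative.
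\begin{itemize}
\item If $\frac{1}{16} \le \beta < \frac14$, then $\Delta \ge -0.1024 + 2.5024\beta - 9.05\beta^2 + 4.65\beta^3$. This cubic is concave on $[\frac1{16}, \frac14]$ and exceeds $0.01$ at both endpoints.
\item If $\frac14 \le \beta \le \frac12$, let $z = \frac12 - \beta$. Then $\Delta = 0.0088 + z \, (0.1584 - 0.1152z - 2.0736z^2)$, and the expression in parentheses is non-negative for $0 \le z \le \frac14$.
\item If $\beta \ge \frac12$, then $\Delta \ge 0.88 - \frac12 \cdot 1.32^2 > 0$. \qedhere
\end{itemize}
\end{proof}

\subsection{Gain-Loss-Deficit Decomposition}

Types with $r \le t_0$ can be ignored. Indeed, if they have positive probability, then $X(t_0) = 0$ by Eq.~(\ref{eq:outsider}). Their utility is then zero, which forces $m \le b_0$ and $\Gamma = 0$. Almost every other type has $m \ge b(r) \ge b_0$, and its level $r$ is optimal for $m$.

Call a type \emph{exposed} if $\rho m > P(r)$. Since $P$ is non-decreasing, the second integral in Eq.~(\ref{eq:balance}) vanishes for all other types. An exposed type keeps $g(m,r) = \lambda m - L(m,b(r))$ per click to set against that integral. We let $g(m,r) = 0$ for the other types.

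Averaging the measure $dM_r$ on $[0,r]$ over the level $r$ gives
\begin{equation}
\label{eq:A}
dA = (1-q) \, dB + (X - B) \, dq = dx - q \, dX.
\end{equation}
Note that $0 \le dA \le dx$. For $t \in I$, define
\[
\Lambda(t) = \inf \{ L(m, b(r)) : r \ge t \text{ and } r \text{ is optimal for } m \}
\]
and
\[
h = \ind(v \ge \pi) \cdot \min(\Lambda, \ v - P^{\circ}).
\]
The function $\Lambda$ is bounded and non-decreasing. By Lemma~\ref{lem:env}, it is locally constant on $\{X < \Xb\}$, and $\Lambda \ge L(v,b)$. When $v \ge \pi$, Lemma~\ref{lem:f}(1) gives $\Lambda \ge c \min(\kappa b, v - b) \ge C$, and we also have $v - P^{\circ} \ge c\mu \ge C$. Thus $h$ is bounded and non-negative, and
\begin{equation}
\label{eq:hC}
h \ge C \quad \text{on } \{v \ge \pi\}.
\end{equation}

\begin{definition}
We let
\[
\gain = \int_I h \, dA, \qquad \deficit = \int_I (P - v)^+ \, dx,
\]
\[
\loss = \E\left[ \int_r^T (\rho m - P)^+ \, dX - g(m,r) X(r) \right].
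\]
\end{definition}

\begin{lemma}
\label{lem:decomp}
$\E[\Gamma] \ge \gain - \loss - \deficit$.
\end{lemma}

\begin{proof}
Fix a type $(m,r)$ and a level $t \le r$. We have
\[
\min(m - P(t), \lambda m) - g(m,r) \ge \min\big(m - P(t), \ L(m,b(r))\big).
\]
For an exposed type, this holds because the left side equals $L(m,b(r))$. For the other types, it holds because $L \le \lambda m$.

If $t \le t_1$, the right side is non-negative. If $t \in I$, it is at least $\min(v - P, \Lambda)$ by Lemma~\ref{lem:env}(4). This in turn is at least $h - (P - v)^+$, since $P \le P^{\circ}$.

We integrate against $dM_r$, which has mass $X(r)$ on $[0,r]$, and average over types. The resulting measure $dA$ is at most $dx$, and in particular has no mass above $t_2$. This proves the lemma.
\end{proof}

\subsection{Bounds on $\gain$, $\loss$, and $\deficit$}

We bound each of the three terms by an integral against the rise $dR$. If the allocation curves coincided with their envelopes, the bound on $\gain$ would be immediate from $q \le Q$. The first lemma shows that it survives ironing.

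\begin{lemma}
\label{lem:gain}
$\gain \ge \int_I h \, \xb \, dR$.
\end{lemma}

\begin{proof}
Let $Y = \xb - q\Xb$ and $D = (\xb - x) - q(\Xb - X)$. By Lemma~\ref{lem:env}, we have $Y \ge 0$, and $D$ tends to $0$ at both ends of $I$. Since $x \ge qX$, we also have $D \le Y$. The bidder uses only optimal levels, so $(\Xb - X) \, dq = 0$ on $I$. Therefore,
\[
dA = d\xb - q \, d\Xb - dD = \xb \, d\ln Q + Y \, d\ln\Xb - dD.
\]
Since $h$ vanishes on $\{v < \pi\}$, we have $h \, d\ln Q = h \, dR$. It thus suffices to show
\begin{equation}
\label{eq:byparts}
\int_I h \, dD \le \int_I h Y \, d\ln\Xb.
\end{equation}

The function $D$ is locally Lipschitz and has bounded variation, so the left side is the sum of the integrals over the connected components $J$ of $\{D \neq 0\}$. On each component, $D$ tends to $0$ at both ends and $h$ is bounded. There are two cases.

\paragraph{Case (1): $D < 0$ on $J$.} Here $X < \Xb$, so $v$ and $\Lambda$ are constant on $J$. Since $\pi$ and $P^{\circ}$ are non-decreasing, $h$ is non-increasing. Integrating by parts, $\int_J h \, dD = -\int_J D \, dh \le 0$.

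\paragraph{Case (2): $D > 0$ on $J$.} Here $x < \xb$, so $\pi$ is constant on $J$. Then
\[
h\Xb = \ind(v \ge \pi) \cdot \min\big(\Lambda \Xb, \ (1-c)(v - \pi)\Xb + c \, u(v)\big)
\]
is non-decreasing on $J$, which means that $-dh \le h \, d\ln\Xb$. Integrating by parts,
\[
\int_J h \, dD = -\int_J D \, dh \le \int_J h D \, d\ln\Xb \le \int_J h Y \, d\ln\Xb.
\]
Summing over the components proves Eq.~(\ref{eq:byparts}).
\end{proof}

Next, we show that the exposed types leave a part $C$ of the rate $h$ unused.

\begin{lemma}
\label{lem:loss}
$\loss \le \int_I (h - C) \, \xb \, dR$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:hC}), the measure $(h - C) \, dR$ is non-negative. We show that every exposed type $(m,r)$ satisfies
\begin{equation}
\label{eq:pertype}
\int_r^T (\rho m - P)^+ \, dX - g(m,r) X(r) \le \int_{I \cap (r,T)} (h - C) \, \Xb \, dR.
\end{equation}
The lemma then follows by averaging over types, since the types below level $t$ have probability $q(t)$, and $q\Xb \le \xb$.

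If $r \le t_1$, then $m > b_0$ and the optimality of $r$ give $X(r) = X(t_1)$. We may therefore assume $r \ge t_1$. Since $X$ is constant above $t_2$, we may also assume $r < t_2$. Now $X \le \Xb$, with equality at $r$ (as a limit if $r = t_1$), and $(\rho m - P)^+$ is non-increasing. Integrating by parts gives
\[
\int_r^T (\rho m - P)^+ \, dX \le \int_J (\rho m - P) \, d\Xb, \qquad \text{where } J = \{t \in (r,t_2) : P(t) < \rho m\}.
\]

On $J$ we have $b \le P < m$. Abbreviate $L = L(m,b)$ and $f' = f'(b/m)$, and consider the potential $\Psi = (\lambda m - L)\Xb$. It is non-negative and starts at $g(m,r)X(r)$. By Lemma~\ref{lem:env}(2),
\begin{equation}
\label{eq:drift}
(\rho m - P) \, d\Xb + d\Psi = \left( \frac{m - P - L}{v - b} - f' \right) \Xb \, db.
\end{equation}
It suffices to bound this by $(h - C)\Xb \, dR$ on $J$. Only levels with $b > b(r)$ matter, and at these $v \ge m$ by Lemma~\ref{lem:env}(4).

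\paragraph{Case (1): $\mu \ge \min(\kappa b, m - b)$.} Then $P \ge b + (1-c)\min(\kappa b, m-b)$. Lemma~\ref{lem:f}(2) with $\beta = b/m$ gives
\[
m - P - L \le (m - b) f' \le (v - b) f',
\]
so the right side of Eq.~(\ref{eq:drift}) is non-positive.

\paragraph{Case (2): $\mu < \min(\kappa b, m - b)$.} Then $P = P^{\circ}$, $C = c\mu$, $P + C = \pi$, and $\pi < m \le v$. Lemma~\ref{lem:f}(3) with $\beta = b/m$ and $y = \mu/m$ gives
\[
\frac{m - P - C}{v - b} \le \frac{m - \pi}{m - b} = 1 - \frac{\mu}{m - b} \le f' + \frac{L - C}{\mu}.
\]
Rearranging, we get
\[
\frac{m - P - L}{v - b} - f' \le (L - C) \left( \frac1\mu - \frac{1}{v - b} \right).
\]
The right side of Eq.~(\ref{eq:drift}) is therefore at most $(L - C)\Xb \, dR$. Finally, $L \le h$, because $\Lambda \ge L(v,b) \ge L$ and $v - P^{\circ} \ge m - P > \lambda m \ge L$. This proves Eq.~(\ref{eq:pertype}).
\end{proof}

The last lemma shows that the unused part covers the deficit. This is where we use the fact that every fall of $Q$ is later undone.

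\begin{lemma}
\label{lem:deficit}
$\deficit \le \int_I C \, \xb \, dR$.
\end{lemma}

\begin{proof}
Let $\hat v = \min(v,\pi)$, and define
\[
\theta = \ln \frac{\mu}{\hat v - b} \ge 0 \qquad \text{and} \qquad s = 1 - \frac{x}{\xb} \in [0,1).
\]
The minimum of $z + c\ln(1/z)$ over $z > 0$ is $c + c\ln(1/c)$. This is at least $1 - c$, since $\ln\frac{22}{7} > \frac87$. Taking $z = (v-b)/\min(\mu,\kappa b)$ gives $P - v \le C \ln(1/z)$, and hence
\begin{equation}
\label{eq:tangent}
(P - v)^+ \le C \theta.
\end{equation}

We claim that for every $t \in I$,
\begin{equation}
\label{eq:tail}
\int_t^{t_2} \theta \, \frac{dx}{\xb} \le \int_t^{t_2} dR.
\end{equation}
The weight $C\xb = c \min(u_0(\pi), \kappa b \xb)$ is non-negative and non-decreasing. Integrating Eq.~(\ref{eq:tail}) over its superlevel sets gives $\int_I C\theta \, dx \le \int_I C \xb \, dR$. Together with Eq.~(\ref{eq:tangent}), this proves the lemma.

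It remains to prove the claim. We have $dx/\xb = (1-s) \, d\ln\xb - ds$. For $t < t' < t_2$, integrating by parts and dropping the non-positive boundary term at $t'$ gives
\begin{equation}
\label{eq:three}
\int_t^{t'} \theta \, \frac{dx}{\xb} \le \theta(t) s(t) + \int_t^{t'} (1-s) \, \theta \, d\ln\xb + \int_t^{t'} s \, d\theta.
\end{equation}
We bound the three terms in turn.

For the first term, suppose $v < \pi$ at level $t$, since otherwise $\theta = 0$. The outsider with value $\pi$ has an optimal level $t^- \le t$. Using that level with value $v$ shows
\[
(v - b)\Xb = u(v) \ge u_0(v) \ge u_0(\pi) - (\pi - v) \, x(t^-) \ge \mu \xb - (\pi - v) \, x.
\]
Dividing by $(v-b)\xb$ and using convexity, we get $1/Q \ge (1-s) + s e^{\theta} \ge e^{s\theta}$. In either case, $\theta(t) s(t) \le \ln(1/Q(t))$.

For the second term, we have $\theta \, d\ln\xb = \theta \, db/\mu \le (e^{\theta} - 1) \, db/\mu = dF$.

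For the third term, $\pi$ is locally constant on $\{s > 0\}$, and $\hat v$ is non-decreasing. On this set, therefore,
\[
d\theta \le \left(\frac{1}{\hat v - b} - \frac1\mu\right) db = dF.
\]

Combining these, the right side of Eq.~(\ref{eq:three}) is at most
\[
\ln\frac{1}{Q(t)} + \int_t^{t'} dF = \ln\frac{1}{Q(t')} + \int_t^{t'} dR.
\]
Since $Q(t') \to 1$ as $t' \uparrow t_2$, we obtain Eq.~(\ref{eq:tail}).
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

Since $h$ is bounded, Lemma~\ref{lem:gain} and Eq.~(\ref{eq:hC}) show that the three integrals below are finite. By Lemmas~\ref{lem:decomp}--\ref{lem:deficit},
\[
\E[\Gamma] \ge \int_I h \, \xb \, dR - \int_I (h - C) \, \xb \, dR - \int_I C \, \xb \, dR = 0.
\]
This is Theorem~\ref{thm:single}. Summing over the bidders and applying Lemma~\ref{lem:reduction} gives $\wel \ge 0.78 \cdot \opt$. \qed

\section{Conclusion and Open Questions}

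Independence of values improves on the smoothness bound in every first-price position auction. After the reduction in Lemma~\ref{lem:reduction}, our argument sees the auction only through the monotone curves in Eq.~(\ref{eq:outsider}), which tie every bidder to a common outsider. This is why the guarantee does not depend on the weights.

The main open question is whether the price of anarchy equals $1-1/e^2$ for arbitrary weights. Our analysis discounts the price and sets aside the credit $C$ even in equilibria where $Q$ never falls, so it is lossy for a single item. A tight analysis along these lines would have to incur these costs only when inversions occur. It would also be interesting to treat quality scores that are random and unknown at the time of bidding, where the bidders no longer face a common allocation curve.

\begin{thebibliography}{99}

\bibitem[Caragiannis et~al.(2015)Caragiannis, Kaklamanis, Kanellopoulos, Kyropoulou, Lucier, Paes~Leme, and Tardos]{C15}
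I.~Caragiannis, C.~Kaklamanis, P.~Kanellopoulos, M.~Kyropoulou, B.~Lucier, R.~Paes~Leme, and \'E.~Tardos.
Bounding the inefficiency of outcomes in generalized second price auctions.
\emph{Journal of Economic Theory}, 156, 2015.

\bibitem[Chawla and Hartline(2013)]{CH13}
S.~Chawla and J.~D. Hartline.
Auctions with unique equilibria.
In \emph{EC}, 2013.

\bibitem[Chen et~al.(2026)Chen, Jin, Lu, and Tang]{CJLT26}
Z.~Chen, Y.~Jin, P.~Lu, and Z.~G. Tang.
The price of anarchy for first-price auctions: A short proof of the $1-1/e^2$ lower bound.
arXiv:2612.20236, 2026.

\bibitem[D\"utting et~al.(2013)D\"utting, Fischer, and Parkes]{DFP13}
P.~D\"utting, F.~Fischer, and D.~C. Parkes.
Expressiveness and robustness of first-price position auctions.
arXiv:1307.5216, 2013.

\bibitem[Edelman et~al.(2007)Edelman, Ostrovsky, and Schwarz]{EOS07}
B.~Edelman, M.~Ostrovsky, and M.~Schwarz.
Internet advertising and the generalized second-price auction: Selling billions of dollars worth of keywords.
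\emph{American Economic Review}, 97(1), 2007.

\bibitem[Hartline et~al.(2014)Hartline, Hoy, and Taggart]{HHT14}
J.~D. Hartline, D.~Hoy, and S.~Taggart.
Price of anarchy for auction revenue.
In \emph{EC}, 2014. arXiv:1404.5943.

\bibitem[Hartline et~al.(2026)Hartline, Shah, and vonAllmen]{HSV26}
J.~D. Hartline, A.~Shah, and M.~vonAllmen.
Robust analysis of first-price auctions with large supply.
arXiv:2611.10294, 2026.

\bibitem[Hoy et~al.(2018)Hoy, Taggart, and Wang]{HTW18}
D.~Hoy, S.~Taggart, and Z.~Wang.
A tighter welfare guarantee for first-price auctions.
In \emph{STOC}, 2018.

\bibitem[Jin and Lu(2023)]{JL23}
Y.~Jin and P.~Lu.
First price auction is $1-1/e^2$ efficient.
\emph{Journal of the ACM}, 70(5), 2023.

\bibitem[Myerson(1981)]{M81}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1), 1981.

\bibitem[Roughgarden et~al.(2017)Roughgarden, Syrgkanis, and Tardos]{RST17}
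T.~Roughgarden, V.~Syrgkanis, and \'E.~Tardos.
The price of anarchy in auctions.
\emph{Journal of Artificial Intelligence Research}, 59, 2017.

\bibitem[Samuel-Cahn(1984)]{SC84}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative random variables.
\emph{Annals of Probability}, 12(4), 1984.

\bibitem[Syrgkanis(2014)]{S14}
V.~Syrgkanis.
\emph{Efficiency of Mechanisms in Complex Markets}.
PhD thesis, Cornell University, 2014.

\bibitem[Syrgkanis and Tardos(2013)]{ST13}
V.~Syrgkanis and \'E.~Tardos.
Composable and efficient mechanisms.
In \emph{STOC}, 2013.

\bibitem[Varian(2007)]{V07}
H.~R. Varian.
Position auctions.
\emph{International Journal of Industrial Organization}, 25(6), 2007.

\end{thebibliography}

\end{document}
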